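\documentclass{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Givental decomposition with hard edges for all $\beta$}
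\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Givental type decomposition of Chekhov and Norbury from topological recursion to its $\beta$-deformation. For every $\beta$ and all admissible types of ramification, the partition function of the refined loop equations is obtained by applying explicit operators to a product of universal series, one for each ramification point. The soft and hard edges of a $\beta$-ensemble contribute one-parameter deformations of the Kontsevich--Witten and Brezin--Gross--Witten tau functions. The Legendre $\beta$-ensemble is worked out as an example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Gaussian, Laguerre and Legendre ensembles describe $N$ particles on a line with repulsion $\prod_{i<j}|\lambda_i-\lambda_j|^\beta$. As $N\to\infty$ the particles fill an interval which has respectively zero, one and two hard edges. Put $Q=\sqrt{\beta/2}-\sqrt{2/\beta}$. We show that for every $\beta>0$ the generating series of the large $N$ expansions of these ensembles decompose as
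\begin{equation}\label{examples}
\begin{aligned}
Z^{\rm Gauss}_Q&=\hat U\hat R\hat T\hat\Delta\; Z^{\rm KW}_Q\,Z^{\rm KW}_Q,\\
Z^{\rm Lag}_Q&=\hat U\hat R\hat T\hat\Delta\; Z^{\rm BGW}_Q\,Z^{\rm KW}_Q,\\
Z^{\rm Leg}_Q&=\hat U\hat R\hat T\hat\Delta\; Z^{\rm BGW}_Q\,Z^{\rm BGW}_Q.
\end{aligned}
\end{equation}
The series $Z^{\rm KW}_Q$ and $Z^{\rm BGW}_Q$ do not depend on the model. Their coefficients are polynomials in $Q$, and at $Q=0$ they are the Kontsevich--Witten and Brezin--Gross--Witten tau functions. In each line $\hat R$, $\hat T$ and $\hat\Delta$ are the operators which the same model has at $\beta=2$. The operator $\hat U$ is new, and is the identity at $\beta=2$.

These formulae are instances of a theorem about spectral curves. A \emph{spectral curve} $S=(\Sigma,B,x,y)$ consists of a Riemann surface, possibly open or disconnected, two meromorphic functions $x,y$, and a symmetric bidifferential $B$ whose only singularity is a double pole on the diagonal with leading coefficient $1$. We assume that $dx$ has finitely many zeros $\cp_\alpha$. The curve is \emph{admissible} if each zero has a local coordinate $z$ in which
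\begin{equation}\label{adm}
x=x(\cp_\alpha)+\frac{z^r}{r},\qquad y=c+\sum_{k\ge s}\eta_kz^{k-r},\qquad \eta_s\ne0,\quad 1\le s\le r+1,\quad r\equiv\pm1 \bmod s.
\end{equation}
We call $\cp_\alpha$ an $(r,s)$ point. It is \emph{soft} if $s=r+1$. Otherwise it is \emph{hard}; then $s<r$, $y$ has a pole, and we take $c=0$.

Topological recursion \cite{EO,BE} attaches a partition function to an admissible curve. When all zeros of $dx$ are $(2,3)$ points, Eynard \cite{Ey} and Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS} expressed it through copies of $Z^{\rm KW}$, in the manner of Givental \cite{Gi}. Chekhov and Norbury \cite[Theorem 1]{CN} added $(2,1)$ points, which contribute copies of $Z^{\rm BGW}$. Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN} then proved a decomposition for all admissible curves, with one series $Z^{r,s}$ for each pair $(r,s)$.

All of these results concern $\beta=2$. For other $\beta$ the correlators obey \emph{refined} loop equations \cite{CE,KO,Os}. These involve a numbering of the sheets of $x$ away from a system of cuts, and the recursion which solves them is not local at the zeros of $dx$. Osuga \cite[\S1.2]{Os} singles out this loss of locality as a major open problem. Its algebraic source is that the equations are built from the algebra $\cw(\mathfrak{gl}_d)$ at a level determined by $Q$, and the generators of this algebra are symmetric in the $d$ sheets only when $Q=0$. The twisted modules which produce $Z^{r,s}$ in \cite{BBCCN} therefore have no evident counterpart for $Q\neq0$. The construction at arbitrary level in \cite{BBCC} uses untwisted modules.

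Our main result is that a decomposition nevertheless exists for all $Q$. Systems of cuts, the refined loop equations and their partition function $Z^S_Q$ are defined in Section~\ref{sec:partfun}.

\begin{theorem}\label{th:main}
Let $S=(\Sigma,B,x,y)$ be an admissible spectral curve with a system of cuts, and let the zero $\cp_\alpha$ of $dx$ be an $(r_\alpha,s_\alpha)$ point. For every $Q\in\bc$ the refined loop equations have a unique normalised solution. Up to a factor independent of the times, its partition function is
\begin{equation}\label{eq:main}
Z^S_Q=\hat U\hat R\hat T\hat\Delta\prod_\alpha Z^{r_\alpha,s_\alpha}_Q(\hbar,\{t^\alpha_m\}).
\end{equation}
The series $Z^{r,s}_Q$, given by Proposition~\ref{th:block}, depends only on $r$, $s$ and $Q$. The operators $\hat R,\hat T,\hat\Delta$, given by Definition~\ref{ops}, do not depend on $Q$. The operator $\hat U$, given by Definition~\ref{defU}, is a product of exponentials of contour integrals of universal local expressions, and is the identity when $Q=0$.
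\end{theorem}

We write $Z^{\rm KW}_Q=Z^{2,3}_Q$ and $Z^{\rm BGW}_Q=Z^{2,1}_Q$. By Proposition~\ref{th:beta}, the theorem applies to off-critical $\beta$-ensembles with analytic potential, any number of cuts, fixed filling fractions, and any arrangement of soft and hard edges.

\begin{remark}
At $Q=0$, formula \eqref{eq:main} is the decomposition of \cite{BBCCN}, and for $r_\alpha=2$ it is that of \cite{CN}. We use Taylor coefficients as times, so the linear change of times contained in the operator $\hat R$ of \cite{CN} does not appear.
\end{remark}

\begin{remark}\label{rem:needU}
The factor $\hat U$ cannot be absorbed into the local series. Without it, each correlator would be a finite sum of products of one-forms. The correlator $\omega_{1/2,2}$ in \eqref{legcor} has a pole along $z_1z_2=1$ when $Q\ne0$, so it is not such a sum.
\end{remark}

\begin{remark}
As in \cite{CN}, the partition function stores the correlators with $n\ge1$ arguments, and we make no statement about the constant term. We also do not claim that $Z^{r,s}_Q$ is a tau function when $Q\ne0$.
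\end{remark}

The proof rests on Proposition~\ref{th:straight}: once the differences of the $d$ free bosons are inverted, an automorphism $U_d$ carries $\cw(\mathfrak{gl}_d)$ into the permutation invariant fields. The transformed loop equations are local at the zeros of $dx$, and $\hat U$ implements the transformation. For $d=2$, conjugating the transposition by $U_d$ gives a formal version of the Liouville reflection \cite{ZZ}, whose expansion in local fields was studied by Maulik and Okounkov \cite{MO} and by Litvinov and Vilkoviskiy \cite{LV}. The description of topological recursion by a free boson with operators at the branch points is due to Kostov and Orantin \cite{KoO}.

Section~\ref{sec:miura} constructs $U_d$. Section~\ref{sec:partfun} sets up the loop equations and proves uniqueness. Section~\ref{sec:blocks} constructs the series $Z^{r,s}_Q$, and Section~\ref{sec:decomp} proves Theorem~\ref{th:main}. Section~\ref{sec:legendre} treats $\beta$-ensembles and checks the first terms of the Legendre case against an exact formula. One algebraic statement is proved in the Appendix.

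\section{The Miura transformation}\label{sec:miura}

\subsection{Wick products}
Let $A_d$ be the ring of polynomials in variables $J_j^{(n)}$, $1\le j\le d$, $n\ge0$, with the differences $J_j-J_k$ inverted. Here $J_j=J_j^{(0)}$. Let $\partial$ be the derivation $J_j^{(n)}\mapsto J_j^{(n+1)}$, and put $\cv_d=A_d[[\hbar^2,\eps]]$. From Section~\ref{sec:partfun} on, $\eps=\hbar Q$.

The \emph{order} of a term is its total degree in $\hbar$ and $\eps$. We give $J_j^{(n)},\hbar,\eps$ \emph{degree} one. We give $J_j^{(n)}$ \emph{weight} $n+1$, and $\hbar,\eps$ weight zero. A map is \emph{homogeneous} if it preserves degree and weight. All maps are continuous and linear in $\hbar^2$ and $\eps$.

Wick's formula
\begin{equation}\label{wick}
\sum_{n\in\mathbb Z}\frac{a_{(n)}b}{x^{n+1}}=\mathrm{mult}\circ(e^{x\partial}\otimes1)\circ\exp\Big(\hbar^2\sum_{j,m,n}\frac{(-1)^m(m+n+1)!}{x^{m+n+2}}\,\frac{\partial}{\partial J_j^{(m)}}\otimes\frac{\partial}{\partial J_j^{(n)}}\Big)(a\otimes b)
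\end{equation}
makes the polynomials into the vertex algebra of $d$ free bosons. At each order the axioms are identities between multidifferential operators. They therefore hold in $\cv_d$, and also when rational functions of $(J_1,\dots,J_d)$ are replaced by holomorphic functions on an open set. (See \cite{AKM} for such localisations.) The symmetric group $\mathfrak S_d$ acts on $\cv_d$ by automorphisms.

Write $D_a$ for the row of operators $\sum_n(\partial a/\partial J_k^{(n)})\partial^n$, $1\le k\le d$, and $*$ for the formal adjoint. If $X$ is a vector then $D_X$ is a matrix. At order zero $a_{(-1)}b=ab$, and $\hbar^{-2}\sum_{n\ge0}a_{(n)}b\,\lambda^n/n!$ is a Poisson bracket $\{a_\lambda b\}$, the symbol of $D_b\partial D_a^*$.

The Miura transformation defines elements $W^0=1,W^1,\dots,W^d$ by
\begin{equation}\label{miura}
L=(\eps\partial+J_1)\cdots(\eps\partial+J_d)=\sum_{i=0}^dW^i(\eps\partial)^{d-i}.
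\end{equation}
Modulo $\eps$, $W^i$ is the elementary symmetric polynomial $\sigma_i(J)$. We use the theorem of Fateev and Lukyanov \cite{FL}, see also \cite{AM}, that for generic $\hbar,\eps$ the normally ordered monomials in the $\partial^nW^i$ span a vertex subalgebra.

Let $\cw_d$ be the span of these monomials over $\bc[\hbar^2,\eps]$. They are homogeneous and stay independent at $\hbar=\eps=0$, so $\cw_d$ is a direct summand of the module of all polynomials. Hence $\cw_d$ is a vertex algebra, and $\hbar^{-2}a_{(n)}b\in\cw_d$ for $a,b\in\cw_d$ and $n\ge0$.

\subsection{Symmetrisation}

\begin{lemma}\label{th:exact}
Let $X\in (A_d)^d$ have degree $1-m$ with $m\ge2$, and suppose that
\begin{equation}\label{helm}
D_X\partial+\partial D_X^*=0.
\end{equation}
Then $X=\partial e$ for a unique $e\in (A_d)^d$ of degree $1-m$, and $D_e=D_e^*$.
\end{lemma}
\begin{proof}
Applying \eqref{helm} to constant vectors gives $\partial(\delta X_j/\delta J_k)=0$. The variational derivative $\delta X_j/\delta J_k$ is thus a constant of degree $-m$, so it is zero. Euler's identity and integration by parts give $(1-m)X_j\equiv\sum_kJ_k\,\delta X_j/\delta J_k=0$ modulo $\partial A_d$. This yields $e$, which is unique because $\ker\partial=\bc$. Now \eqref{helm} reads $\partial(D_e-D_e^*)\partial=0$.
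\end{proof}

\begin{lemma}\label{th:quant}
Let $X\in(\cv_d)^d$. Suppose that, locally in $(J_1,\dots,J_d)$, we have $X=\partial e$ with $D_e=D_e^*$. Then there is a unique derivation $\fd$ of the vertex algebra $\cv_d$ with $\fd J_j=X_j$. Locally $\fd=\hbar^{-2}h_{(0)}$, where $\delta h/\delta J_j=e_j$.
\end{lemma}
\begin{proof}
The lowest order part of a derivation is a derivation of the ring $A_d$ which commutes with $\partial$, so it is determined by its values on the $J_j$. This gives uniqueness.

On a ball with centre $J^0$, put $h=\int_0^1\sum_j(J_j-J_j^0)\,e_j(J^0+\rho(J-J^0))\,d\rho$. Since $D_e=D_e^*$ we have $\delta h/\delta J_j=e_j$. Zero modes are derivations, and \eqref{wick} gives $\hbar^{-2}h_{(0)}J_j=\partial e_j\in\cv_d$. Therefore $\hbar^{-2}h_{(0)}$ sends all polynomials into $\cv_d$. At each order it is a differential operator, so its coefficients lie in $A_d$, and it preserves $\cv_d$.
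\end{proof}

\begin{lemma}\label{th:diff}
Let $\iota,\iota':\cw_d\to\cv_d$ be homomorphisms which equal the inclusion at order zero and agree in orders less than $m$. The order $m$ part of $\iota'-\iota$ is induced by a unique derivation $X$ of $A_d$ commuting with $\partial$, whose values have order $m$. The vector $(XJ_j)_j$ satisfies \eqref{helm}.
\end{lemma}
\begin{proof}
The order $m$ part is defined on $\cw_d/(\hbar^2,\eps)=\bc[\partial^n\sigma_i]$. It commutes with $\partial$ and is a derivation of both the product and the Poisson bracket. The Jacobian matrix of $\sigma_1,\dots,\sigma_d$ has the Vandermonde determinant, so it is invertible over $A_d$. This gives the unique extension $X$.

By the Leibniz rules, $\{Xa_\lambda b\}+\{a_\lambda Xb\}-X\{a_\lambda b\}$ is the symbol of $D_b(D_X\partial+\partial D_X^*)D_a^*$. It vanishes when $a$ and $b$ are among the $\sigma_i$. Invertibility of the Jacobian gives \eqref{helm}.
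\end{proof}

\begin{proposition}\label{th:straight}
There is a homogeneous automorphism $U_d$ of $\cv_d$, equal to the identity modulo $\eps$, such that every $U_d(W^i)$ is $\mathfrak S_d$-invariant. It fixes $W^1$, commutes with $\tau=\sum_j\partial/\partial J_j$, and satisfies
\begin{equation}\label{first}
U_d(J_j)=J_j-\frac\eps2\sum_{k\ne j}\sgn(k-j)\,\partial\log(J_j-J_k)+(\text{order}\ge2).
\end{equation}
\end{proposition}
\begin{proof}
We construct $U_d=\cdots e^{\fd_2}e^{\fd_1}$, where $\fd_m$ raises the order by at least $m$. Let $\fd_1$ be the derivation which Lemma~\ref{th:quant} attaches to the order one term of \eqref{first}. It has $h=-\frac\eps2\sum_{j<k}(J_j-J_k)(\log(J_j-J_k)-1)$. The order one part of $\sum_iW^iY^{d-i}$ is
\[
\eps\sum_{j<k}\partial J_k\prod_{l\ne j,k}(Y+J_l).
\]
Applying $e^{\fd_1}$ replaces $\partial J_k$ here by $\frac12\partial(J_j+J_k)$, which makes the sum symmetric.

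Let $m\ge2$, let $\iota$ be the restriction of $e^{\fd_{m-1}}\cdots e^{\fd_1}$ to $\cw_d$, and suppose that $\pi\iota$ agrees with $\iota$ in orders less than $m$ for all $\pi\in\mathfrak S_d$. Lemma~\ref{th:diff} gives a derivation $X_\pi$ for each pair $(\iota,\pi\iota)$. Let $X$ be the average of the $X_\pi$. By homogeneity, the coefficient in $XJ_j$ of each monomial in $\hbar^2,\eps$ has degree $1-m$. Lemmas~\ref{th:exact} and~\ref{th:quant} then give a derivation $\fd_m$ with $\fd_mJ_j=XJ_j$. Up to order $m$, the map $e^{\fd_m}\iota$ is the average of the maps $\pi\iota$, so it is symmetric. This completes the induction.

Since $W^i$ is symmetric modulo $\eps$, the same induction shows that each $X_\pi$ is divisible by $\eps$. Since $W^1$ is symmetric, $X_\pi W^1=0$. Finally $\tau$ is a derivation of $\cv_d$ which commutes with $\mathfrak S_d$ and satisfies $\tau W^i=(d-i+1)W^{i-1}$. The uniqueness statements in Lemmas~\ref{th:quant} and~\ref{th:diff} give $[\tau,X_\pi]=0$ and $[\tau,\fd_m]=0$.
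\end{proof}

The construction involves no choices, and $U_d$ will always denote its outcome. For example $U_1=\mathrm{id}$, and
\begin{equation}\label{U2}
U_2(W^2)=J_1J_2+\frac\eps2\,\partial(J_1+J_2)+\frac{\eps^2}{4}\,\partial^2\log(J_1-J_2)+(\text{order}\ge3).
\end{equation}
We write $U_d(L)=\sum_iU_d(W^i)(\eps\partial)^{d-i}$.

Given $d=r_1+\dots+r_b$, let $U_{r_1},\dots,U_{r_b}$ act on consecutive groups of the $J_j$, extending each derivation to $\cv_d$ by Lemma~\ref{th:quant}. Put
\begin{equation}\label{defV}
V_{r_1,\dots,r_b}=(U_{r_1}\otimes\dots\otimes U_{r_b})\,U_d^{-1}.
\end{equation}

\begin{lemma}\label{th:log}
The automorphism $V_{r_1,\dots,r_b}$ commutes with $\mathfrak S_{r_1}\times\dots\times\mathfrak S_{r_b}$. If $\fd$ is the logarithm of $U_d$ or of $V_{r_1,\dots,r_b}$, then $\fd J_j=\partial e_j$ with $D_e=D_e^*$ and
\begin{equation}\label{eform}
e_j=\eps\sum_{k\ne j}c_{jk}\log(J_j-J_k)+e'_j.
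\end{equation}
Here the constants satisfy $c_{jk}=-c_{kj}$, and $e'_j\in\eps\cv_d$ has degree one and order at least two.
\end{lemma}
\begin{proof}
Write $V=V_{r_1,\dots,r_b}$ and let $\pi$ lie in the stated subgroup. The operator $L$ is the product of the Miura operators of the groups, so $\pi$ fixes $VU_d(W^i)$ as well as $U_d(W^i)$. Thus $V^{-1}\pi V\pi^{-1}$ fixes every $U_d(W^i)$. If it were not the identity, its first nontrivial term would be a nonzero derivation of $A_d$ commuting with $\partial$ and killing all $\sigma_i$. There is no such derivation.

For the second claim, apply the derivation $\fd$ to $(J_j)_{(n)}J_k=\hbar^2\delta_{jk}\delta_{n1}$, $n\geq0$. Only single contractions occur, so $\fd J$ satisfies \eqref{helm} in every order. Now use \eqref{first} in order one and Lemma~\ref{th:exact} in higher orders.
\end{proof}

\subsection{Conditions at a branch point}
Let $L=\sum_{i=0}^dW^i(x)(\eps\partial_x)^{d-i}$ be any operator whose coefficients are Laurent series $W^i(x)=\sum_kW^i_kx^{k-i}$ with values in a $\bc[\eps]$-module. With $\theta=\eps x\partial_x$ we have
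\[
x^dL=\sum_kx^kP_k(\theta),\qquad P_k(\theta)=\sum_iW^i_k\prod_{j=0}^{d-i-1}(\theta-j\eps).
\]

\begin{definition}\label{deftype}
Let $\mu=(\mu_1,\mu_2,\dots)$ be a partition of $d$, and put $m_\nu=\mu_1+\dots+\mu_{\nu-1}$. The operator $L$ has \emph{type} $\mu$ at $x=0$ if $P_k=0$ for $k<0$, and if for $k\ge0$ the polynomial $P_k$ is divisible by
\[
E_k(\theta)=\prod_\nu\ \prod_{0\le j<\mu_\nu-k}\big(\theta-(m_\nu+j)\eps\big).
\]
The \emph{constraints} are the coefficients of $P_k$ for $k<0$, and of the remainder of $P_k$ modulo $E_k$ for $k\ge0$.
\end{definition}

Divisibility conditions of this kind appear in Oshima's generalised Riemann schemes \cite{Osh}. Suppose that $W^0$ is constant. Then type $(d)$ says that all $W^i$ are regular. Type $(d-1,1)$ says that $W^1$ is regular and the other $W^i$ have at most simple poles. These two types suffice whenever the poles of $y$ at the zeros of $dx$ are simple.

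\begin{lemma}\label{th:prod}
Suppose that multiplication by $\eps$ is injective. If $L$ has type $\mu$ and $L'$ is an operator of order at most $n$ with regular coefficients, then $LL'$ has type $(\mu_1+n,\mu_2,\dots)$.
\end{lemma}
\begin{proof}
Let $\co$ denote power series in $x$. We have $x^dLx^m=\sum_kP_k(m\eps)x^{m+k}$. Hence $L$ has type $\mu$ exactly when $x^dL$ preserves every $x^m\co$ and maps $x^{m_\nu}\co$ into $x^{m_{\nu+1}}\co$ for all $\nu$. The operator $L'$ preserves $\co$ and maps $x^{m+n}\co$ into $x^m\co$. The claim follows.
\end{proof}

For $(r,s)$ as in \eqref{adm} and $k\geq 0$ put $n_k=\max(0,r-\lceil rk/s\rceil)$. The differences $n_{k-1}-n_k$, $1\le k\le s$, are $(q+1,q,\dots,q)$ if $r=qs+1$ and $(q,\dots,q,q-1)$ if $r=qs-1$. They form a partition of $r$. Let $\mu(r,s)$ be its transpose, so that $\deg E_k=n_k$. For this type the constraints are indexed by the monomials $x^k\theta^j$ with
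\begin{equation}\label{range}
0\le j<r,\qquad rk+sj\le s(r-1).
\end{equation}
We have $\mu(r,r+1)=(r)$ and $\mu(r,r-1)=(r-1,1)$. If $s<r$ then $\mu(r,s)$ has first part $s$.

In a $\cw_d$-module the $W^i_k$ are operators, and so are the constraints. The commutator of two constraints is $\hbar^2\{C,C'\}$, where $\{C,C'\}$ is a combination of modes of the elements $\hbar^{-2}W^i_{(n)}W^j$ of $\cw_d$. The following statement is proved in the Appendix.

\begin{proposition}\label{th:closure}
If a vector in a $\cw_d$-module is killed by all the constraints of type $\mu$, then it is killed by $\{C,C'\}$ for any two of them.
\end{proposition}

\section{Partition function for the refined loop equations}\label{sec:partfun}

\subsection{Loop equations}

\begin{definition}\label{defcut}
A \emph{cut} of $S$ consists of a finite tree $K\subset\bc$, a Jordan domain $\Omega\supset K$, and a connected open set $\Sigma_K\subset\Sigma$ which $x$ maps properly onto $\Omega$, with some degree $d$. We require:
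\begin{itemize}
\item[(C1)] $\Sigma_K\setminus x^{-1}(K)$ consists of $d$ numbered sheets $p_1(x),\dots,p_d(x)$, each isomorphic to $\Omega\setminus K$;
\item[(C2)] $y$ takes distinct values in $\bp^1$ at distinct points of each fibre of $\Sigma_K\to\Omega$, and its only poles in $\Sigma_K$ are hard points;
\item[(C3)] $B$ has zero periods on closed curves in $\Sigma_K$.
\end{itemize}
A \emph{system of cuts} is a finite set of cuts whose sets $\Sigma_K$ are disjoint and contain all the zeros of $dx$.
\end{definition}

For a $\beta$-ensemble, the trees are the components of the support, $d=2$, and (C3) corresponds to fixing the filling fractions. Another example is a rational curve for which $x$ is unramified over infinity and (C2) holds on the critical fibres. A single generic tree through the branch values is then a system of cuts.

Let $\ck\subset\Sigma$ be the union of the sets $\Sigma_K\cap x^{-1}(K)$. Let $\Gamma$ be the union of the preimages in $\Sigma_K$ of positively oriented loops closely surrounding the trees $K$. For a branch value $x_0\in K$, condition (C2) allows at most one hard point of $\Sigma_K$ above $x_0$. If there is none, put $\mu(x_0)=(d)$. If there is a hard $(r,s)$ point, let $\mu(x_0)$ be $\mu(r,s)$ with $d-r$ added to its first part.

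A \emph{system of correlators} is a family of symmetric $n$-differentials $\omega_{g,n}$, for $g=0,\frac12,1,\dots$ and $n\ge1$. We require $\omega_{0,1}=-ydx$ and $\omega_{0,2}=B$, and that all the others be holomorphic on $(\Sigma\setminus\ck)^n$. Its moments are the sums over set partitions
\begin{equation}\label{moments}
\langle\cj(q_1)\cdots\cj(q_n)\rangle=\sum_{I_1\sqcup\dots\sqcup I_l=\{1,\dots,n\}}\ \prod_{i=1}^l\ \sum_g\hbar^{2g-2+2|I_i|}\omega_{g,|I_i|}(q_{I_i}).
\end{equation}
Substituting $J_j=\cj(p_j(x))/dx$ and $\eps=\hbar Q$ in \eqref{miura} gives a meaning to moments containing $L(x)$.

\begin{definition}\label{defloop}
The \emph{refined loop equations} require the following for each cut, each $n\ge0$ and generic $q_1,\dots,q_n\notin\ck$. The coefficients of the operator $\langle L(x)\cj(q_1)\cdots\cj(q_n)\rangle$ continue meromorphically across $K$, with poles only at the branch values $x_0$, and the operator has type $\mu(x_0)$ at each $x_0$.

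A solution is \emph{normalised} if, for $(g,n)\ne(0,1),(0,2)$ and points outside $\Gamma$,
\begin{equation}\label{norm}
\omega_{g,n}(p,q_2,\dots,q_n)=\frac1{2\pi i}\oint_{q\in\Gamma}\Big(\int^qB(p,\cdot)\Big)\,\omega_{g,n}(q,q_2,\dots,q_n).
\end{equation}
\end{definition}

For $d=2$ the equations say that $J_1+J_2$ and $J_1J_2+\eps\partial J_2$ are holomorphic across the cut, except that the second may have simple poles at hard edges.

The \emph{times} are a one-form $f=d\phi$, where $\phi$ is holomorphic on the sets $\Sigma_K$. Near $\cp_\alpha$ we write $f=\sum_{m\ge1}t^\alpha_mz^{m-1}dz$. The partition function is
\begin{equation}\label{eq:part}
Z^S_Q(f)=\exp\sum_{(g,n)\ne(0,1),(0,2)}\frac{\hbar^{2g-2+n}}{n!\,(2\pi i)^n}\oint_\Gamma\cdots\oint_\Gamma\phi(q_1)\cdots\phi(q_n)\,\omega_{g,n}(q_1,\dots,q_n).
\end{equation}

\begin{proposition}\label{th:unique}
The refined loop equations have at most one normalised solution.
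\end{proposition}
\begin{proof}
Given two different solutions, choose $(g,n)$ with $k=2g-2+n$ minimal such that the difference $\xi(p)$ of the two forms $\omega_{g,n}(p,q_2,\dots,q_n)$ is nonzero. The conditions in Definition~\ref{defloop} are linear in the operator. They therefore hold for the joint cumulant of $L(x),\cj(q_2),\dots,\cj(q_n)$, in which every correlator has at least one argument from $L$.

Divide this cumulant by $\hbar^{n-1}$. A factor $\omega_{g',n'}$ with $l$ arguments from $L$ then carries $\hbar^{2g'-2+n'+l}$, and the exponent is positive except for $\omega_{0,1}$. So the coefficients $W^i$ of the two cumulants differ by $\hbar^{k+1}w_i+O(\hbar^{k+2})$, where
\[
\sum_{i=1}^dw_i(x)Y^{d-i}=\sum_j\frac{\xi(p_j)}{dx}\prod_{l\ne j}\big(Y-y(p_l)\big).
\]
The $w_i$ continue meromorphically across $K$ and satisfy the type conditions with $\eps=0$. Put $\Lambda(p_j)=\prod_{l\ne j}(y(p_j)-y(p_l))$. Then
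\[
\xi=\sum_iw_i(x)\,y^{d-i}\,\frac{dx}{\Lambda}
\]
continues meromorphically across $\ck$. We claim that it has no poles. On a fibre without hard points, $w_i$, $y$ and $dx/\Lambda$ are regular, by (C2) and \eqref{adm}.

Suppose that a hard $(r,s)$ point lies over $x_0=0$. For $i\le r$, the type condition is the same as for $\mu(r,s)$. By \eqref{range} it allows a term $x^{l-i}$ in $w_i$ only if $rl>s(i-1)$. For $i>r$ it allows poles of order at most $r-s$. Thus every $w_i$ has a pole of order at most $r-s$. At the other points of the fibre, $dx/\Lambda$ is $x^{r-s}$ times a regular form, so $\xi$ is regular. At the hard point, $\Lambda$ is $y^{d-1}$ times a unit, because $r$ and $s$ are coprime. The form $x^{l-i}y^{1-i}dx$ vanishes there to order $rl-s(i-1)-1\ge0$, which deals with $i\le r$. The terms with $i>r$ vanish to higher order than the one with $(i,l)=(r,s)$.

Hence $\xi$ is holomorphic inside $\Gamma$, and \eqref{norm} gives $\xi=0$, a contradiction.
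\end{proof}

\subsection{Observables}
Until the end of Section~\ref{sec:decomp}, $Q$ is an indeterminate. An \emph{observable} is a polynomial function of a one-form $f$, built from Taylor coefficients of $f$ at points of $\Sigma$ and from contour integrals of such expressions. These points and contours form its \emph{support}. We also allow power series in $\hbar$ and $Q$ with observables as coefficients.

For observables with disjoint supports, let $\Psi_1\star\Psi_2$ be the sum over all ways of replacing some pairs, consisting of a factor $f(p)$ of $\Psi_1$ and a factor $f(q)$ of $\Psi_2$, by $B(p,q)$. This product is commutative and associative. The basic observable is
\[
\cj(p)=-y\,dx(p)+\hbar f(p).
\]

Let $p_1(x),\dots,p_d(x)$ be local sheets on which $y$ is finite and takes distinct values. The functions
\[
G_{jk}(x,x')=\frac{B(p_j(x),p_k(x'))}{dx\,dx'}-\frac{\delta_{jk}}{(x-x')^2}
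\]
are regular at $x=x'$. To $a\in\cv_d$ we attach the observable
\begin{equation}\label{field}
a(x)=a(x;f)=\exp\Big(\frac{\hbar^2}2\sum_{j,k,m,n}(\partial_x^m\partial_{x'}^nG_{jk})(x,x)\frac{\partial^2}{\partial J_j^{(m)}\partial J_k^{(n)}}\Big)a\ \Big|_{J_j^{(n)}=\partial_x^n(\cj(p_j(x))/dx)},
\end{equation}
expanded in powers of $\hbar$. Then $(\partial a)(x)=\partial_xa(x)$. Splitting $B$ into its singular part and $G$, and comparing with \eqref{wick}, gives the Laurent expansion
\begin{equation}\label{ope}
a(x')\star b(x)=\sum_n\frac{(a_{(n)}b)(x)}{(x'-x)^{n+1}}.
\end{equation}
If $a$ and $b$ involve disjoint sets of the $J_j$, then $(ab)(x)=a(x)\star b(x)$. If $a$ is invariant under the monodromy of the sheets, then $a(x)$ is single valued.

\section{Refined Kontsevich--Witten and Brezin--Gross--Witten series}\label{sec:blocks}

Consider the curve
\[
x=\frac{z^r}r,\qquad y=z^{s-r},\qquad B_0=\frac{dz\,dz'}{(z-z')^2}.
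\]
Observables supported at $z=0$ are polynomials in $t_1,t_2,\dots$, and
\[
\cj(z)\star{}=-z^{s-1}dz+\hbar\sum_{m\ge1}\Big(t_mz^{m-1}+\frac m{z^{m+1}}\frac\partial{\partial t_m}\Big)dz.
\]
For $\mathfrak S_r$-invariant $a$, the observable $a(x)\star\Psi$ is at each order in $\hbar$ a Laurent series in $x$. By \eqref{ope} and deformation of contours, its coefficients satisfy the Borcherds identities. So $a\mapsto U_r(a)(x)\star{}$ makes $\bc[Q][t_1,t_2,\dots][[\hbar]]/(\hbar^k)$ a $\cw_r$-module for every $k$.

\begin{proposition}\label{th:block}
There is a unique series $Z^{r,s}_Q=1+O(\hbar)$ in $\bc[Q][t_1,t_2,\dots][[\hbar]]$, equal to $1$ at $t=0$, such that $U_r(L)(x)\star Z^{r,s}_Q$ has type $\mu(r,s)$. It has the form
\begin{equation}\label{blockform}
\log Z^{r,s}_Q=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{m_1+\dots+m_n=s(2g-2+n)}F_{g,n}[m_1,\dots,m_n]\,t_{m_1}\cdots t_{m_n},
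\end{equation}
and $\hbar^2\log Z^{r,s}_Q$ is a power series in $\hbar t_m$, $\hbar^2$ and $\eps$.
\end{proposition}
\begin{proof}
Label the constraint attached to $x^k\theta^j$ by $m=s(r-1)-rk-sj$. Since $r$ and $s$ are coprime, \eqref{range} shows that there is exactly one constraint $C_m$ for each $m\ge0$. The constraint $C_0$ is the residue of $U_r(W^1)=\sum_jJ_j$, and vanishes identically.

Introduce a grading in which $z$ has grade $1$, $\hbar$ and $\eps$ have grade $s$, and $t_m$ has grade $-m$. Since $U_r$ is homogeneous, $C_m$ has grade $s+m$. For $m\ge1$ it therefore contains no constant and no constant multiple of $\eps$.

To find the remaining terms of first order in $\hbar$, we may put $\eps=0$ and ignore contractions. Then $\sum_kx^kP_k(\theta)=\prod_j(\theta+xJ_j)$. Write $\cj=-ydx+\hbar\xi$. The part linear in $\xi$, evaluated at $\theta=xy=z^s/r$, is $\hbar\,\theta^{r-1}z\xi/dz$. Since $x^k\theta^{j-r+1}$ is a multiple of $z^{-m}$, we obtain
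\begin{equation}\label{airy}
C_m=c_m\hbar\frac\partial{\partial t_m}+O(\hbar^2),\qquad c_m\in\bc^*,\quad m\ge1.
\end{equation}
This gives uniqueness.

Existence follows by the argument of Kontsevich and Soibelman \cite{KS}. Suppose that $Z=1+\hbar Z_1+\dots+\hbar^{k-1}Z_{k-1}$ has grade zero and that
\[
C_mZ=c_m\hbar^{k+1}R_m+O(\hbar^{k+2})\qquad\text{for all }m\geq1.
\]
This holds for $k=1$. Proposition~\ref{th:closure}, applied modulo $\hbar^{k+1}$, gives $[C_m,C_n]Z=O(\hbar^{k+3})$. By \eqref{airy} this means $\partial R_n/\partial t_m=\partial R_m/\partial t_n$. The grading shows that $R_m=0$ for $m>sk$. Hence $R_m=-\partial Z_k/\partial t_m$ for a polynomial $Z_k$ of grade $-sk$, and $Z+\hbar^kZ_k$ satisfies the hypothesis for $k+1$.

Finally put $u_m=\hbar t_m$ and $\Phi=\hbar^2\log Z^{r,s}_Q$. Each $C_m$ is a power series in $u_n$, $\hbar^2\partial/\partial u_n$, $\hbar^2$ and $\eps$. The equation $e^{-\Phi/\hbar^2}C_me^{\Phi/\hbar^2}=0$ expresses $\partial\Phi/\partial u_m$, order by order, as a polynomial in $u_n,\hbar^2,\eps$ and derivatives of earlier terms of $\Phi$. By induction $\Phi$ is a power series in $u_n,\hbar^2,\eps$. Together with the grading, this gives \eqref{blockform}.
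\end{proof}

At $Q=0$ we have $U_r=\mathrm{id}$, and the $C_m$ are the constraints which define $Z^{r,s}$ in \cite{BBCCN}, in the variables $t_m/m$. Thus $Z^{r,s}_0=Z^{r,s}$.

\begin{example}
For $r=2$ we have $G_{12}(x,x)=-1/(16x^2)$ and $\partial_x^2\log y=(2-s)/(2x^2)$. Inserting these in \eqref{U2} gives
\begin{equation}\label{firstterms}
\log Z^{\rm KW}_Q=\hbar\Big(\frac{t_1^3}6+\frac{1+2Q^2}{24}\,t_3\Big)+O(\hbar^2),\qquad
\log Z^{\rm BGW}_Q=\hbar\,\frac{1-2Q^2}{8}\,t_1+O(\hbar^2).
\end{equation}
\end{example}

\section{Givental decomposition}\label{sec:decomp}

\begin{definition}\label{ops}
Let $\eta^\alpha_k$ be the coefficients in \eqref{adm} at $\cp_\alpha$. Near $(\cp_\alpha,\cp_{\alpha'})$ write
\[
B=\delta_{\alpha\alpha'}B_0+\sum_{m,n\ge1}B^{\alpha\alpha'}_{mn}z^{m-1}z'^{\,n-1}dz\,dz'.
\]
The operator $\hat\Delta$ replaces $\hbar$ by $\hbar/\eta^\alpha_{s_\alpha}$ in the factor indexed by $\alpha$, keeping $Q$ fixed. The other two operators are
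\[
\hat T=\exp\Big(-\frac1\hbar\sum_\alpha\sum_{k>s_\alpha}\eta^\alpha_k\frac\partial{\partial t^\alpha_k}\Big),\qquad
\hat R=\exp\Big(\frac12\sum_{\alpha,\alpha',m,n}B^{\alpha\alpha'}_{mn}\frac{\partial^2}{\partial t^\alpha_m\partial t^{\alpha'}_n}\Big).
\]
The translation $\hat T$ is applied to logarithms, and terms independent of the times are discarded.
\end{definition}

\subsection{Translations and change of kernel}
The following statement does not involve cuts.

\begin{proposition}\label{th:local}
For any admissible spectral curve, $\Psi=\hat R\hat T\hat\Delta\prod_\alpha Z^{r_\alpha,s_\alpha}_Q$ is a well defined observable supported at the zeros of $dx$. For each $\alpha$, the operator $U_{r_\alpha}(L)(x)\star\Psi$, formed from the $r_\alpha$ sheets meeting at $\cp_\alpha$, has type $\mu(r_\alpha,s_\alpha)$ at $x(\cp_\alpha)$.
\end{proposition}
\begin{proof}
First take a single zero and $B=B_0$. The constraints are homogeneous in $J,\hbar,\eps$, so $\hat\Delta Z^{r,s}_Q$ satisfies them for $y=\eta_sz^{s-r}$.

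In \eqref{blockform} we have $\sum_i(m_i-s)=s(2g-2)$, and $\hat T$ only involves indices $k>s$. So finitely many terms contribute to each coefficient of the translated series. If $n\ge1$ indices remain after translation, their sum is at most $s(2g-2+n)$. Thus only terms with $2g-2+n>0$ occur, and each $(g,n)$ contributes a polynomial.

The observable \eqref{field} depends on $y$ and $f$ only through $-ydx+\hbar f$. Moreover, the Laurent expansion of $1/(y(p_j)-y(p_l))$ at $z=0$ is its expansion in powers of the $\eta_k$, $k>s$. Substituting $\hbar t_k-\eta_k$ for $\hbar t_k$ in the identities $Z^{-1}C_mZ=0$ therefore gives the constraints for $y=\sum_{k\ge s}\eta_kz^{k-r}$. By the grading, this substitution also involves only finite sums.

Now add the constant $c$ to $y$ at a soft point. Since $U_r$ commutes with $\tau$, this replaces $\eps\partial$ by $\eps\partial-c$ in $U_r(L)$, and the coefficients stay regular.

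For general $B$, the operator $\hat R$ contracts pairs of factors $f$ with the regular kernel $B-\delta_{\alpha\alpha'}B_0$. Applying it to $a(x)\star\Psi'$ formed with $B_0$ gives $a(x)\star\hat R\Psi'$ formed with $B$. Hence it carries solutions of the constraints to solutions.
\end{proof}

\subsection{Contour operators}
Fix a cut. We use two kinds of pairs $(\gamma,\fd)$, consisting of a positively oriented loop in $\Omega$ and a derivation.
\begin{enumerate}
\item The loop $\gamma$ surrounds $K$, the sheets are numbered as in (C1), and $\fd=\log U_d$.
\item The loop $\gamma$ is a small circle around a branch value $x_0$, and $\fd=\log V_{r_1,\dots,r_b}$. Here $r_1,\dots,r_b\ge1$ are the local degrees of $x$ at the points of $\Sigma_K$ above $x_0$, with the hard point first if there is one. Sheets meeting at the same point are numbered consecutively.
\end{enumerate}
In case (2), $\fd=0$ if the fibre is a single point. This always happens when $d=2$. With $e_j$ as in \eqref{eform}, put
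\begin{equation}\label{defH}
H_\gamma(f)=-\frac1{2\pi i\,\hbar}\oint_\gamma\ \sum_jf(p_j(x))\int_0^1e_j(x;\rho f)\,d\rho.
\end{equation}
By Lemma~\ref{th:log}, $\fd$ commutes with the monodromy of the sheets along $\gamma$. So the integrand is single valued, apart from the term $\eps\sum_j\chi(p_j)f(p_j)$, where
\[
\chi(p_j)=\sum_{k\ne j}c_{jk}\log\big(y(p_j)-y(p_k)\big).
\]
We define the contribution of this term by integrating by parts. If $\tilde\gamma$ is the preimage of $\gamma$ in $\Sigma_K$, it is
\begin{equation}\label{defl}
\ell_\gamma(f)=\frac Q{2\pi i}\oint_{\tilde\gamma}\phi\,d\chi,\qquad d\phi=f\text{ on }\Sigma_K.
\end{equation}
Antisymmetry of $c_{jk}$ gives $\oint_{\tilde\gamma}d\chi=0$, so the choice of $\phi$ does not matter. By (C3), $\ell_\gamma(B(p,\cdot))$ is defined and holomorphic for $p\notin\tilde\gamma$. Thus $\ell_\gamma$ can be contracted with any observable supported away from $\tilde\gamma$. We declare the contraction of two terms of the form \eqref{defl} to be zero.

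Let $e_\star^{H_\gamma}=\sum_n\frac1{n!}H_{\gamma_1}\star\dots\star H_{\gamma_n}$, where $\gamma_1,\dots,\gamma_n$ are disjoint nested copies of $\gamma$. The sum converges as a formal series because $H_\gamma$ is divisible by $Q$. By Cauchy's theorem, the contours may be moved as long as no supports cross.

\begin{definition}\label{defU}
The operator $\hat U$ is the $\star$-product with all the $e_\star^{H_\gamma}$, where there is one pair of kind (1) for each cut and one pair of kind (2) for each branch value of that cut. The small circles lie inside the loop of kind (1).
\end{definition}

\begin{lemma}\label{th:cross}
Let $\gamma'$ be a larger copy of $\gamma$ and let $x$ lie in the annulus between them. For $a\in\cv_d$,
\[
a(x)\star e_\star^{H_\gamma}=(e^{\fd}a)(x)\star e_\star^{H_{\gamma'}}.
\]
The identity persists in $\star$-products with observables supported away from the preimage of the closed annulus in $\Sigma_K$.
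\end{lemma}
\begin{proof}
By Cauchy's theorem, $a(x)\star(H_{\gamma'}-H_\gamma)$ is given by \eqref{defH} with the integration variable $x'$ running over a small circle around $x$. This is also true for the term \eqref{defl}, because $\res\phi\,d\chi=-\res\chi\,d\phi$ for any local branch of $\chi$.

Near $x$, choose $h$ as in Lemma~\ref{th:quant}. The exponential in \eqref{field} commutes with each $\partial/\partial J_j^{(n)}$, and $(\partial b)(x')=\partial_{x'}b(x')$. Differentiating $h(x';\rho f)$ in $\rho$ and integrating by parts therefore shows that
\[
h(x';f)-h(x';0)-\hbar\sum_j\frac{f(p_j(x'))}{dx'}\int_0^1e_j(x';\rho f)\,d\rho
\]
is the $x'$-derivative of a local expression. Neither this derivative nor $h(x';0)$ contributes to the residue. By \eqref{ope},
\[
a(x)\star(H_{\gamma'}-H_\gamma)=-\hbar^{-2}\res_{x'=x}h(x')\star a(x)\,dx'=-(\fd a)(x).
\]
Now move $n$ nested contours past $x$ one at a time, starting with the outermost. This gives
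\[
a(x)\star H_\gamma^{\star n}=\sum_k\binom nk(\fd^ka)(x)\star H_{\gamma'}^{\star(n-k)}.
\]
Divide by $n!$ and sum over $n$.
\end{proof}

\subsection{Graphical expansion}
Put $Z=\hat U\Psi$, with $\Psi$ as in Proposition~\ref{th:local}. Expanding all contractions writes $Z$ as a sum over graphs.
\begin{itemize}
\item A \emph{point vertex} is a term of $\log\hat T\hat\Delta Z^{r_\alpha,s_\alpha}_Q$.
\item A \emph{contour vertex} is a term of some $H_\gamma$. It carries no loops, since these are already included in \eqref{field}.
\item An \emph{edge} carries $B$, or $B-\delta_{\alpha\alpha'}B_0$ if both ends are at point vertices.
\item A \emph{leaf} carries $f$.
\end{itemize}
The weight of a graph is averaged over the orders in which its contours are nested. This average is multiplicative over connected components, so $\log Z$ is the sum over connected graphs.

Every vertex is $\hbar^{-2}$ times a monomial $\eps^k\hbar^{2l}(\hbar f)^n$ with $n\ge1$, and we give it genus $l+k/2$. The genus of a connected graph is its first Betti number plus the genera of its vertices. All vertices have $2g-2+n>0$, except the $\ell_\gamma$, which have $(g,n)=(\frac12,1)$. So there are finitely many connected graphs of genus $g$ with $n$ leaves, and none of genus zero with $n\le2$. We obtain
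\begin{equation}\label{graphs}
\log\frac{Z(f)}{Z(0)}=\sum_{(g,n)\ne(0,1),(0,2)}\frac{\hbar^{2g-2+n}}{n!}F^S_{g,n}(f,\dots,f),
\end{equation}
where $F^S_{g,n}$ is a symmetric multilinear form, polynomial in $Q$ of degree at most $2g$. This gives the right side of \eqref{eq:main} its meaning for a complex value of $Q$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $(g,n)\ne(0,1),(0,2)$ define
\begin{equation}\label{omega}
\omega_{g,n}(q_1,\dots,q_n)=F^S_{g,n}\big(B(q_1,\cdot),\dots,B(q_n,\cdot)\big),
\end{equation}
taking the contours so close to $\ck$ that the $q_i$ lie outside them. These forms are symmetric and holomorphic on $(\Sigma\setminus\ck)^n$. By the definition of $\star$, their moments \eqref{moments} are $(O\star Z)(0)/Z(0)$, where $O=\cj(q_1)\star\dots\star\cj(q_n)$. Each term of $L$ is a product of fields on distinct sheets. Hence, for $x$ outside the contours,
\[
\langle L(x)\cj(q_1)\cdots\cj(q_n)\rangle=\big(L(x)\star O\star Z\big)(0)/Z(0).
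\]

Fix a cut and take $x$ close to $K$. By Lemma~\ref{th:cross}, we may move the contours of kind (1) outside $x$ if we replace $L$ by $U_d(L)$. The coefficients of $U_d(L)$ are symmetric. They therefore give single valued holomorphic functions of $x$ inside the moved contours and outside the small circles. Shrinking the circles, we obtain the required continuation across $K$ away from the branch values.

Now let $x$ be close to a branch value $x_0$. By Lemma~\ref{th:cross} and \eqref{defV}, we may move the circles around $x_0$ outside $x$ if we replace $U_d(L)$ by
\[
U_{r_1}(L_1)\cdots U_{r_b}(L_b).
\]
Here $L_1,\dots,L_b$ are the Miura operators of the groups of sheets meeting at the points of the fibre. Give each factor its own variable $x_1,\dots,x_b$. The factors are supported near different points of $\Sigma$, and an identity between observables persists under $\star$-product with an observable supported elsewhere. So by Proposition~\ref{th:local}, the result is regular in the variable of each soft point, and has type $\mu(r,s)$ in $x_1$ if the first point is a hard $(r,s)$ point. It is also regular in the variable of each unramified point, by (C2). Expand in the regular variables and apply Lemma~\ref{th:prod}. We find that the product has type $\mu(x_0)$. This proves the refined loop equations.

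If $\phi$ is holomorphic on and inside $\Gamma$, then $\frac1{2\pi i}\oint_{q\in\Gamma}\phi(q)B(q,\cdot)=d\phi$ inside $\Gamma$. Hence
\[
\frac1{2\pi i}\oint_{q\in\Gamma}\phi(q)\,F^S_{g,n}\big(B(q,\cdot),\dots\big)=F^S_{g,n}(d\phi,\dots).
\]
Taking $\phi=\int B(p,\cdot)$ gives the normalisation \eqref{norm}. Using the identity in all $n$ arguments identifies \eqref{eq:part} with $Z(f)/Z(0)$.

All these identities are polynomial in $Q$ at each order in $\hbar$, so they hold for every $Q\in\bc$. Uniqueness is Proposition~\ref{th:unique}.
\end{proof}

\section{Legendre ensemble}\label{sec:legendre}

\subsection{General $\beta$-ensembles}
Consider the probability measure proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^Ne^{-\beta NV(\lambda_i)/2}d\lambda_i
\]
on a finite union of intervals. We take $V$ real analytic and independent of $N$, and fix the number of particles near each component of the support of the equilibrium measure $\varrho$.

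We assume the hypotheses of Borot and Guionnet \cite[Theorem 1.3]{BG}. Thus the potential is confining, the effective potential is minimal only on the support, and the filling fractions are close to their equilibrium values. The density of $\varrho$ is positive inside each component, vanishes like a square root at each soft edge, and diverges like an inverse square root at each hard edge. By \cite{BG}, the $n$th cumulant of $\sum_i(x-\lambda_i)^{-1}$ then has an expansion $\sum_{k\ge n-2}N^{-k}W_n^{\{k\}}$. Its coefficients are holomorphic off the support and satisfy the Dyson--Schwinger equations order by order.

Take the hyperelliptic curve branched at the edges, with $B$ normalised on loops around the components of the support. Let $\Sigma$ be the preimage of a small neighbourhood of the support. Put $y=\frac12V'(x)-\int\frac{d\varrho(\lambda)}{x-\lambda}$ on the first sheet, and the negative of this on the second. Soft edges are $(2,3)$ points, hard edges are $(2,1)$ points, and the components of the support form a system of cuts. We recall that $\frac\beta2W_2^{\{0\}}=G_{11}$, see \cite{CE,BG}. Put
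\[
\hbar=\frac1N\sqrt{\frac2\beta},\qquad \eps=\hbar Q=\frac1N\Big(1-\frac2\beta\Big),\qquad
\cy(x)=\frac1N\sum_i\frac1{x-\lambda_i}-\frac{V'(x)}2.
\]

\begin{proposition}\label{th:beta}
Let $\omega_{g,n}$ be the normalised solution of the refined loop equations of this curve. Then
\[
\big\langle\cy(x_1)\cdots\cy(x_n)\big\rangle^c+\frac{\delta_{n2}\,\hbar^2}{(x_1-x_2)^2}\ \sim\ \sum_g\hbar^{2g-2+2n}\,\frac{\omega_{g,n}(p_1(x_1),\dots,p_1(x_n))}{dx_1\cdots dx_n}.
\]
Hence \eqref{eq:main} holds for the ensemble, with a factor $Z^{\rm KW}_Q$ for each soft edge and a factor $Z^{\rm BGW}_Q$ for each hard edge.
\end{proposition}
\begin{proof}
Let $\zeta_1,\zeta_2$ be formal centred Gaussian fields with covariance $\hbar^2/(x-x')^2$, independent of each other and of the particles. Put $J_1=\cy+\zeta_1$ and $J_2=-\cy+\zeta_2$. The expansions of their cumulants form a system of correlators. In particular $\omega_{0,2}=B$, since $G_{22}=-G_{12}=G_{11}$.

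Without insertions, $\langle W^1\rangle=0$ and $\langle W^2\rangle=-\langle\cy^2+\eps\cy'\rangle$. Integration by parts against the vector field $\sum_i(x-\lambda_i)^{-1}\partial_{\lambda_i}$ gives the Dyson--Schwinger equation. It says that, to all orders, $\langle\cy^2+\eps\cy'\rangle$ is holomorphic near the support, apart from simple poles at the hard edges.

Insertions are generated by factors $\exp(uJ_j(q))$ with $u^2=0$. For $j=1$, such a factor adds $v=\hbar^2u/(x-q)^2$ to $\zeta_1$ and subtracts $v$ from $V'$. The resulting fields are those of the new potential, with $v/2$ added to both $J_1$ and $J_2$. A common holomorphic shift preserves the conditions on $W^1$ and $W^2$. The case $j=2$ is the same, with $v$ added to $\zeta_2$ and to $V'$. So the refined loop equations hold.

Let $(g,n)\ne(0,1),(0,2)$. In its first argument, $\omega_{g,n}$ extends holomorphically to the whole of each sheet of the compact curve. It has no periods because the filling fractions are fixed, so it equals $d\psi$ for a holomorphic function $\psi$. The right side of \eqref{norm} is then $-\frac1{2\pi i}\oint_\Gamma\psi\,B(p,\cdot)$. By the residue theorem outside $\Gamma$, this is $d\psi(p)$. The solution is therefore normalised.
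\end{proof}

\subsection{Low genus terms}
The Legendre ensemble has $V=0$ on $[-2,2]$. Its spectral curve is
\[
x=z+\frac1z,\qquad y=\frac z{1-z^2},\qquad B=\frac{dz\,dz'}{(z-z')^2},
\]
with first sheet $|z|>1$. For a one-form $f$, let $f^-$ be $f$ minus its pullback by $z\mapsto1/z$. There is one nonzero contour operator, and \eqref{defH} gives
\[
H=\ell+\frac{\hbar Q}8\,\frac1{2\pi i}\oint\frac{z\,(f^-)^2}{dz}+O(\hbar^2),
\]
where the contour is a circle just outside $|z|=1$. By \eqref{defl},
\[
\ell\big(B(z,\cdot)\big)=\begin{cases}\dfrac{Q\,dz}{z(z^2-1)}&\text{outside the contour},\\[3mm]-\dfrac{Q\,dz}{2z}&\text{between the contour and }|z|=1.\end{cases}
\]

\begin{example}
The only graph for $\omega_{1/2,1}$ is the vertex $\ell$. The only graph for $\omega_{1/2,2}$ is the quadratic vertex of $H$.

Three graphs contribute to $\omega_{1,1}$. By \eqref{firstterms}, the point vertices at $z=\pm1$ give
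\[
\frac{1-2Q^2}8\Big(\frac{dz}{(z+1)^2}-\frac{dz}{(z-1)^2}\Big)=-\frac{(1-2Q^2)\,z\,dz}{2(z^2-1)^2}.
\]
The third graph joins $\ell$ to the quadratic vertex. Averaging over the two orders of the contours, it gives
\[
\frac{Q^2dz}4\,\frac1{2\pi i}\oint\Big(\frac1{w^2-1}-\frac12\Big)\Big(\frac1{(z-w)^2}+\frac1{(zw-1)^2}\Big)dw=\frac{Q^2z\,dz}{2(z^2-1)^2}.
\]
Thus, on the first sheet,
\begin{equation}\label{legcor}
\omega_{1/2,1}=\frac{Q\,dz}{z(z^2-1)},\qquad
\omega_{1/2,2}=\frac Q2\,\frac{z_1z_2+1}{(z_1z_2-1)^3}\,dz_1dz_2,\qquad
\omega_{1,1}=\frac{(3Q^2-1)\,z\,dz}{2(z^2-1)^2}.
\end{equation}
Integrating $x^2$ against $\omega_{0,1}+\hbar\omega_{1/2,1}+\hbar^2\omega_{1,1}$ gives
\[
\langle\lambda_1^2\rangle=2+Q\hbar+\tfrac12(3Q^2-1)\hbar^2+O(\hbar^3).
\]
This agrees with the exact value
\[
\langle\lambda_1^2\rangle=\frac{2(a^2-2)}{a^2-Qa-1},\qquad a=\frac2\hbar-2Q,
\]
which follows from Aomoto's integral \cite{Ao} and one integration by parts.
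\end{example}

\appendix
\section{Commutators of the constraints}

We prove Proposition~\ref{th:closure}. As in the case $\eps=0$ treated in \cite{BBCCN}, the idea is to test on vectors in a Fock module. To have enough such vectors we introduce parameters $\kappa_\nu$ of degree one, one for each part of $\mu$, and replace $E_k$ by
\[
E^\kappa_k(\theta)=\prod_\nu\ \prod_{0\le j<\mu_\nu-k}\big(\theta-\kappa_\nu-(m_\nu+j)\eps\big).
\]
We prove the proposition for the resulting constraints. The required case is $\kappa=0$.

\emph{Step 1: reordering.} Call the coefficients of the quotient of $P_k$ by $E_k^\kappa$, for $k\ge1$, the \emph{free modes}. The quotient for $k=0$ is $1$. The constraints, the free modes and $1$ span the same $\bc[\eps,\kappa]$-module as the $W^i_k$. If $a$ has weight $w$, we say that the coefficient of $x^{k-w}$ in $a(x)$ has level $k$. The free modes have positive level.

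Let $v$ be a vector killed by the constraints. We claim that any product of modes of elements of $\cw_d$ acts on $v$ as a combination of ordered monomials in the free modes, of the same total level. The coefficients lie in $\bc[\hbar^2,\eps,\kappa]$ and depend neither on $v$ nor on the module. In particular, a product of negative level kills $v$.

The proof is by induction on the total degree. First expand the modes of normally ordered products into products of the $W^i_k$. The sums are finite, because by induction the terms passing through a negative level vanish. Then move the constraints to the right and put the free modes in order. Each commutator is $\hbar^2$ times a term of lower degree, to which the induction applies.

Thus $\{C,C'\}v=\Pi v$ for a universal ordered polynomial $\Pi$ in the free modes. It remains to show that $\Pi=0$.

\emph{Step 2: test vectors.} Group the factors of \eqref{miura}, from right to left, into blocks of sizes $\mu_1,\mu_2,\dots$. Choose numbers $\kappa_\nu$ and polynomials $w_j(x)$. For $j$ in the block $\nu$, let $J_j$ act on $\bc[\hbar,\eps][u_{j,m}]$ by
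\[
J_j(x)=-\frac{\kappa_\nu}x-w_j(x)+\hbar\sum_{m\ge1}\Big(u_{j,m}x^{m-1}+\frac m{x^{m+1}}\frac\partial{\partial u_{j,m}}\Big).
\]
Take $v=1$. Each term of $L$ is at most linear in each boson, so the derivatives $\partial/\partial u_{j,m}$ do not contribute to $L(x)v$.

Every factor of $L(x)v$ lowers the order in $x$ by at most one, and the factors in block $\nu$ preserve $x^{\kappa_\nu/\eps}\co$. Hence $x^dL(x)v$ maps $x^{\kappa_\nu/\eps+m_\nu}\co$ into $x^{\kappa_\nu/\eps+m_{\nu+1}}\co$. This says that $P_kv$ vanishes at the roots of $E^\kappa_k$. So $P_kv$ is divisible by $E_k^\kappa$ for generic parameters, and hence for all. Clearly also $P_kv=0$ for $k<0$.

The constraints therefore kill $v$. The module has no $\hbar$-torsion, so $\Pi v=\{C,C'\}v=0$.

\emph{Step 3: independence.} Modulo $\hbar$ and $\eps$, the modes act on this module by scalars, given by
\[
\sum_kx^kP_k(\theta)=\prod_j(\theta-\theta_j),\qquad\theta_j=\kappa_\nu+xw_j(x).
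\]
So the lowest order part of $\Pi$ vanishes at the values of the free modes obtained in this way, for all $\kappa$ and $w$.

Take the $\kappa_\nu$ distinct and the $w_j(0)$ distinct. A variation of the free modes is a series $\dot P=\sum_{k\ge1}x^k\dot P_k(\theta)$, where $\dot P_k$ has degree less than $d$ and is divisible by $\prod_\nu(\theta-\kappa_\nu)^{\max(0,\mu_\nu-k)}$. By Lagrange interpolation, it is induced by the variation
\[
\dot w_j=-\frac{\dot P(x,\theta_j)}{x\prod_{l\ne j}(\theta_j-\theta_l)}.
\]
For $j$ in block $\nu$, the denominator vanishes to order exactly $\mu_\nu$ at $x=0$, and the numerator to order at least $\mu_\nu$. So $\dot w_j$ is a power series.

It follows that the map from the coefficients of the $w_j$ to any finite set of free modes is a submersion, and its image contains an open set. The lowest order part of $\Pi$ therefore vanishes identically, and $\Pi=0$. \qed

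\end{document}
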